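\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Defin}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\CSM{c_{\rm SM}}
\def\SSM{s_{\rm SM}}
\def\Gr{\operatorname{Gr}}
\def\Fl{\operatorname{Fl}}
\def\wt{\operatorname{wt}}
\def\Run{\operatorname{Run}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathsf{H}}
\def\RR{\mathsf{R}}
\def\TT{\mathbf{T}}
\def\cc{\mathfrak{c}}
\def\dn{{\downarrow}}

\begin{document}

\title[Chern classes of Richardson cells and affine Schubert cells]
{Toric Coefficients of Chern Classes of Richardson Cells and a Pieri Rule for Affine Schubert Cells}
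\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Fan--Guo--Xiong conjectured that the Chern--Schwartz--MacPherson (CSM) class of an open Richardson variety is a nonnegative combination of Schubert classes. We prove in type $A$ that the coefficient of every toric Schubert variety is nonnegative, for all open Richardson varieties and all their projections. The proof takes place on the affine flag variety, where we multiply CSM classes by flagged ribbon functions without subtraction. We also prove an equivariant Pieri rule for CSM classes of affine Schubert cells. On the affine Grassmannian, we describe these classes as explicit inhomogeneous deformations of $k$-Schur functions, related by a Cauchy identity to the pipe dream functions of Fan--Guo--Su--Xiong.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group with opposite Borel subgroups $B,B^-$ and Weyl group $W$. Write $\mathring{\Sigma}_w=BwB/B$ and $\mathring{\Sigma}^u=B^-uB/B$ for the Schubert cells, $\Sigma_w$ for the closure of $\mathring{\Sigma}_w$, and $\mathring{R}_{u,w}=\mathring{\Sigma}_w\cap\mathring{\Sigma}^u$ for the \emph{open Richardson variety}. If $P\supset B$ is parabolic and $w$ belongs to the set $W^P$ of minimal coset representatives, then $\mathring{R}_{u,w}$ maps isomorphically onto the \emph{open projected Richardson variety} $\mathring{\Pi}_{u,w}\subset G/P$. Fan, Guo, Su and Xiong \cite{FGSX} related the Chern--Schwartz--MacPherson (CSM) and Segre--MacPherson (SM) classes of $\mathring{\Pi}_{u,w}$ to those of affine Schubert cells. A $K$-theoretic version was obtained in \cite{SXZ}.

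The main open problem about these classes concerns the expansion
\begin{equation}\label{eq:kumar}
\CSM(\mathring{R}_{u,w})=\sum_{v\in W}c^{v}_{u,w}\,[\Sigma_v].
\end{equation}
Kumar \cite[Conjecture B]{Kumar} and Fan, Guo and Xiong \cite[Conjecture 9.1]{FGX} conjectured that $c^v_{u,w}\geq 0$. When $\ell(v)=\ell(w)-\ell(u)$, these numbers are the Schubert structure constants. The recent nonnegative formulas \cite{Lam26,ST} treat only that case.

The conjecture was checked by computer for $SL_5$ and in rank two, see \cite{Kumar}. In type $A$, the Pieri rules of \cite{FGX} prove it whenever the Schubert polynomial $\mathfrak{S}_v$ is a Schur polynomial of hook shape, or a product of such polynomials. By work of Lee \cite{Lee16}, the type $A$ conjecture would follow from the nonnegativity conjecture of Fomin and Kirillov \cite{FK}, but the latter has been disproved \cite{FKc}.

We do not settle the conjecture. Our first main result proves it in type $A$, for all $u$ and $w$, when $v$ is \emph{Boolean}, that is, a product of distinct simple reflections. These are exactly the $v$ for which $\Sigma_v$ is a toric variety \cite{Kar}.

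\begin{Th}[Corollary \ref{coro:toric}]\label{thm-A}
Let $G=GL_n$, let $u\leq w$ with $w\in W^P$, and let $v\in W^P$ be Boolean. Then the coefficient of $[\overline{BvP/P}]$ in $\CSM(\mathring{\Pi}_{u,w})$ is nonnegative.
\end{Th}

Hook shapes correspond to the Boolean permutations with one descent. The new content of Theorem \ref{thm-A} is that any number of descents is allowed.

The proof needs a larger family of classes, and it applies to the affine flag variety $\Fl$ of $GL_n$, whose Schubert cells $\mathring{\Sigma}_f$ are indexed by affine permutations $f\in\tilde{S}_n$. A \emph{flagged ribbon} $\rho$ is a zigzag pattern of inequalities together with upper bounds, called flags, at its peaks; see Definition \ref{def:ribbon}. Its generating function defines a class $[\rho]\in H^*(\Fl)$.

\begin{Th}[Theorem \ref{thm:ribbon}]\label{thm-B}
Let $\rho$ be a flagged ribbon whose flags differ by at most $n$. For every $f\in\tilde{S}_n$,
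$$[\rho]\cap\CSM(\mathring{\Sigma}_f)\in\sum_{g\in\tilde{S}_n}\ZZ_{\geq0}\cdot\CSM(\mathring{\Sigma}_g).$$
\end{Th}

The coefficients are computed by a subtraction-free recursion. It combines two known ideas, the transition equation of Lascoux and Sch\"utzenberger \cite{LS} and the descent cycling of Knutson \cite{Knutson}. We use Hecke operators to move the largest relevant value of $f$ to the last flag, where the Chevalley formula has no negative terms. The main step is a commutation identity, Proposition \ref{prop:comm}, which shows that this move only cuts or shortens the ribbon.

We then turn to the affine Grassmannian. The same method gives an equivariant Pieri rule for CSM classes of affine Schubert cells (Theorem \ref{thm:pieri}). It is an affine counterpart of the Pieri rule in \cite{FGX}, and a Chern class counterpart of the rules in \cite{LLMS,Lee17}. Lam \cite{Lam08} identified the homology Schubert classes of the affine Grassmannian with the $k$-Schur functions, where $k=n-1$. The CSM class of the cell indexed by a core $S$ is therefore an inhomogeneous deformation $\cc_S$ of a $k$-Schur function. Put $h(x)=\sum_{r\geq0}h_rx^r$, where $h_r$ is the complete symmetric function.

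\begin{Th}[Corollary \ref{coro:tableau}, Theorems \ref{thm:closed} and \ref{thm:cauchy}]\label{thm-C}
The function $\cc_S$ has a positive monomial expansion, indexed by sequences of runs, and is a single coefficient of an explicit product. Moreover,
$$h(x_1)\cdots h(x_m)\,\cc_S\equiv\sum_{f\in\tilde{S}_n}\tilde{F}_f(x_1,\ldots,x_m;0)\,\cc_{f(S)}\pmod{x_1^n,\ldots,x_m^n},$$
where $\tilde{F}_f$ is the generating function of the periodic pipe dreams of \cite{FGSX}.
\end{Th}

Section \ref{sec:prelim} fixes notation. We prove the commutation identity in Section \ref{sec:ribbon} and deduce Theorems \ref{thm-A} and \ref{thm-B} in Section \ref{sec:pos}. Section \ref{sec:pieri} contains the Pieri rule, and Section \ref{sec:sym} proves Theorem \ref{thm-C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chern classes}
We use MacPherson's natural transformation from constructible functions to homology \cite{Mac} and its equivariant version \cite{Ohmoto}. The class $\CSM(Y)$ is the image of the characteristic function of $Y$. The transformation commutes with proper pushforward, so $\int\CSM(Y)=\chi(Y)$ in a complete variety. If $Z$ is smooth and complete and $D=\bigcup_iD_i$ is a simple normal crossing divisor, then by \cite{Aluffi}
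\begin{equation}\label{eq:log}
\CSM(Z\setminus D)=\frac{c(TZ)}{\prod_i(1+[D_i])}\cap[Z].
\end{equation}

On $G/B$, the classes $\SSM(\mathring{\Sigma}^u)=\CSM(\mathring{\Sigma}^u)/c(T(G/B))$ are the dual basis of the classes $\CSM(\mathring{\Sigma}_w)$ by \cite{AMSS}, and $\CSM(\mathring{R}_{u,w})=\CSM(\mathring{\Sigma}_w)\cdot\SSM(\mathring{\Sigma}^u)$ by \cite{Sch}. For $G=GL_n$, it follows that the numbers in \eqref{eq:kumar} satisfy
\begin{equation}\label{eq:operator}
\mathfrak{S}_v\cap\CSM(\mathring{\Sigma}_w)=\sum_u c^v_{u,w}\,\CSM(\mathring{\Sigma}_u).
\end{equation}

\subsection{Affine flag varieties}
Fix $n\geq2$. Let $\tilde{S}_n$ be the group of bijections $f\colon\ZZ\to\ZZ$ with $f(i+n)=f(i)+n$. For $a\not\equiv b\pmod n$, let $t_{ab}$ exchange $a+jn$ and $b+jn$ for all $j$. Put $s_i=t_{i,i+1}$ and $\pi(i)=i+1$. We abbreviate $f(\ZZ_{\leq k})$ to $f(\leq k)$, and call a set of this form a \emph{core}. A core $S$ is bounded above, contains all sufficiently negative integers, and satisfies $S-n\subset S$.

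Extend the standard basis of $\mathbb{C}(\!(\varpi)\!)^n$ to vectors $e_a$, $a\in\ZZ$, by $\varpi e_a=e_{a-n}$. Let $E_a$ be the lattice generated by the $e_b$ with $b\leq a$. The affine Grassmannian $\Gr$ parametrizes lattices, and the affine flag variety $\Fl$ parametrizes chains of lattices
$$\cdots\subset L_{i-1}\subset L_i\subset\cdots,\qquad\dim L_i/L_{i-1}=1,\qquad\varpi L_i=L_{i-n}.$$
The diagonal torus $T$ acts on $e_a$ with weight $-y_a$, where $y_{a+n}=y_a$. At the fixed point $f\in\tilde{S}_n$, the lattice $L_i$ is generated by the $e_a$ with $a\in f(\leq i)$. Its orbit under the stabilizer of $E_\bullet$ is the Schubert cell $\mathring{\Sigma}_f$. We write $\langle f\rangle$ for the class of the fixed point, and
$$C_f=\CSM(\mathring{\Sigma}_f)\in H^T_*(\Fl).$$
Both families are bases over $\mathbb{Q}(y)$. We use the same symbol $C_f$ for the nonequivariant class, obtained by setting $y=0$; these classes form a basis of $H_*(\Fl)$.

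The projection $L_\bullet\mapsto L_k$ maps $\mathring{\Sigma}_f$, with affine spaces as fibers, onto the cell
$$\mathring{\Omega}_S=\{L\in\Gr: L\cap E_a\neq L\cap E_{a-1}\iff a\in S\},\qquad S=f(\leq k).$$
Hence it sends $C_f$ to $\CSM(\mathring{\Omega}_S)$.

Let $x_i=-c_1^T(L_i/L_{i-1})$, so that $x_i|_f=y_{f(i)}$. Let $\HH_k(z)=\sum_rh_r^{(k)}z^r$ be the inverse of the Chern polynomial of the virtual bundle $L_k-E_0$. Its restriction to $f$ depends only on $S=f(\leq k)$, and equals
\begin{equation}\label{eq:Hloc}
\HH(z)|_S=\prod_{a\in S,\ a>0}\frac{1}{1-zy_a}\prod_{a\notin S,\ a\leq0}(1-zy_a).
\end{equation}
By the Whitney formula,
\begin{equation}\label{eq:Hrec}
\HH_{k-1}(z)=(1-zx_k)\,\HH_k(z).
\end{equation}

\subsection{Hecke operators}
\emph{All operators act on homology from the right}, and cohomology classes act by cap product. By \cite{AM16} and \cite[Section 5.1]{FGSX}, there are $\ZZ[y]$-linear operators $T_i$ on $H_*^T(\Fl)$ such that
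\begin{equation}\label{eq:T}
C_f\,T_i=C_{fs_i},\qquad
\langle f\rangle\,T_i=\frac{1+\beta}{\beta}\langle fs_i\rangle-\frac1\beta\langle f\rangle,
\end{equation}
where $\beta=y_{f(i+1)}-y_{f(i)}$. Evaluating on the classes $\langle f\rangle$ shows that
\begin{gather}
T_i\,\HH_k(z)=\HH_k(z)\,T_i\qquad\text{if }i\not\equiv k\pmod n,\label{eq:TH}\\
T_i\,x_k=x_{s_i(k)}\,T_i+\big(s_i(k)-k\big).\label{eq:Tx}
\end{gather}
We include a proof of the following standard Chevalley formula.

\begin{Lemma}\label{lem:chev}
For $f\in\tilde{S}_n$ and $k\in\ZZ$,
$$C_f\,x_k=y_{f(k)}C_f+\sum_{j>k,\ f(j)<f(k)}C_{ft_{kj}}-\sum_{j<k,\ f(j)>f(k)}C_{ft_{kj}}.$$
In particular, the last sum is empty if $f(k)=\max f(\leq k)$.
\end{Lemma}
\begin{proof}
If $\ell(f)=0$, then $C_f=\langle f\rangle$ and both sums are empty. Otherwise write $f=gs_i$ with $\ell(g)<\ell(f)$. By \eqref{eq:Tx},
$$C_f\,x_k=C_g\,x_{s_i(k)}T_i+(s_i(k)-k)\,C_g.$$
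Apart from $\{k,s_i(k)\}$, the inversions of $f$ containing $k$ correspond under $s_i$ to the inversions of $g$ containing $s_i(k)$, and the order of the two positions is preserved. When $s_i(k)\neq k$, the inversion $\{k,s_i(k)\}$ gives the last term. The lemma follows by induction.
\end{proof}

\section{Flagged ribbons}\label{sec:ribbon}

In this section and the next, we work nonequivariantly.

\subsection{Definition and product rule}
A \emph{ribbon} is a row of boxes $1,\ldots,d$ in which each two consecutive boxes are joined by a \emph{descent} or by an \emph{ascent}. A box is a \emph{peak} if it is neither preceded by a descent nor followed by an ascent. It is a \emph{valley} if it is neither preceded by an ascent nor followed by a descent.

\begin{Defin}\label{def:ribbon}
A \emph{flagged ribbon} $\rho$ is a ribbon with an integer $k_s$, called a \emph{flag}, at each peak $s$, such that
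\begin{equation}\label{eq:adm}
0\leq k_t-k_s\leq t-s\qquad\text{for all peaks }s<t.
\end{equation}
We set $[\rho]=\sum x_{i_1}\cdots x_{i_d}$, summed over all integer sequences such that $i_s\geq i_{s+1}$ at each descent, $i_s<i_{s+1}$ at each ascent, and $i_s\leq k_s$ at each peak. The empty ribbon has $[\varnothing]=1$.
\end{Defin}

For the moment the $x_i$, $i\in\ZZ$, are independent variables. A pair $(\alpha,\beta)$ of nonempty flagged ribbons is \emph{compatible} if all their peaks satisfy \eqref{eq:adm} when $\beta$ is placed immediately to the right of $\alpha$. Joining them by a descent or by an ascent then gives flagged ribbons $\alpha\searrow\beta$ and $\alpha\nearrow\beta$. If a box ceases to be a peak, its flag is dropped.

\begin{Lemma}\label{lem:prod}
If $(\alpha,\beta)$ is compatible, then $[\alpha][\beta]=[\alpha\searrow\beta]+[\alpha\nearrow\beta]$.
\end{Lemma}
\begin{proof}
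Compare the last entry of $\alpha$ with the first entry of $\beta$. We only need to check that a dropped bound holds automatically. Let $s$ be the last peak of $\alpha$ and $t$ the first peak of $\beta$. If $t$ is not a peak of $\alpha\searrow\beta$, then $i_t\leq i_s\leq k_s\leq k_t$. If $s$ is not a peak of $\alpha\nearrow\beta$, then $i_s\leq i_t-(t-s)\leq k_s$.
\end{proof}

If $\rho$ has a single peak, with flag $k$, then $[\rho]$ is a hook Schur function in the variables $x_i$, $i\leq k$. If $\rho$ has at least two peaks, cut it just after the valley between its last two peaks. This gives
\begin{equation}\label{eq:cut}
\rho=\lambda\nearrow\mu,\qquad\sigma:=\lambda\searrow\mu,\qquad[\rho]+[\sigma]=[\mu][\lambda],
\end{equation}
where $\lambda$ ends with a descent and $\mu$ has one peak. Order flagged ribbons first by the number of peaks, and then by the number of consecutive ascents leading to the last peak. Then $\lambda$, $\mu$ and $\sigma$ all precede $\rho$.

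By induction along this order, $[\rho]$ is a polynomial in the series $h_r(\ldots,x_{k-1},x_k)$, where $k$ runs over the flags of $\rho$. The ring generated by these series, for all $r$ and $k$, is freely generated by the $x_i$ and the $h_r(\ldots,x_{-1},x_0)$ with $r\geq1$. By \eqref{eq:Hrec}, it maps to $H^*(\Fl)$ by
$$x_i\longmapsto x_i,\qquad h_r(\ldots,x_{k-1},x_k)\longmapsto h_r^{(k)}.$$
From now on, $[\rho]$ denotes the image in $H^*(\Fl)$.

\subsection{A commutation identity}
Fix integers $N$ and $i$ with $N-n<i\leq N$. In this subsection, all flags lie in $[N-n,N]$. By \eqref{eq:TH}, for $i\leq j<N$,
\begin{equation}\label{eq:commute}
T_j\text{ commutes with }[\rho]\text{ unless $j$ is a flag of }\rho.
\end{equation}
For $i\leq j\leq N$, put
$$\TT=T_{N-1}\cdots T_i,\qquad U_j=T_{j-1}\cdots T_i,\qquad V_j=T_{N-1}\cdots T_{j+1},$$
$$X_j=(T_{N-1}\cdots T_j)\,x_j\,U_j,$$
where indices decrease and empty products are $1$. The operators $U_j$ and $V_j$ commute, so \eqref{eq:Tx} gives
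\begin{equation}\label{eq:X}
X_N=x_N\TT,\qquad X_a=X_b+\sum_{j=a}^{b-1}U_jV_j\qquad(i\leq a\leq b\leq N).
\end{equation}
Let $\rho^\dn$ be obtained from $\rho$ by subtracting $1$ from each flag that is at least $i$. This operation preserves \eqref{eq:adm}.

Let $s$ be a valley of $\rho$, and let $\alpha$ and $\beta$ be the flagged ribbons strictly to its left and strictly to its right. Let $a\leq b$ be the flags of the nearest peaks weakly to the left and weakly to the right of $s$. If one of these peaks does not exist, take both $a$ and $b$ to be the flag of the other. Define
$$\Theta_s(\rho)=\begin{cases}
0,& b<i,\\[1ex]
[\alpha\searrow\beta^\dn]\,X_b,& a<i\leq b,\\[1ex]
[\beta^\dn]\,X_b\,[\alpha]+\displaystyle\sum_{j=a}^{b-1}U_j\,[\alpha\nearrow\beta^\dn]\,V_j,& i\leq a.
\end{cases}$$
The joined ribbons occur only when $a<b$. In that case $(\alpha,\beta^\dn)$ is compatible, since the distance between the two peaks and the difference of their flags both drop by one. Let $\Theta(\rho)$ be the sum of $\Theta_s(\rho)$ over all valleys $s$.

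\begin{Prop}\label{prop:comm}
For every flagged ribbon $\rho$ with flags in $[N-n,N]$,
$$\TT\,[\rho]=[\rho^\dn]\,\TT+\Theta(\rho).$$
\end{Prop}
\begin{proof}
If all flags are smaller than $i$, this is \eqref{eq:commute}. So assume that the last flag $b$ is at least $i$.

Suppose first that $\rho$ has one peak. Its generating function is symmetric in the $x_j$ with $j\leq b$, so we may compute it after reordering the variables to make $x_b$ the smallest. In a sequence that uses $x_b$, the last box carrying $x_b$ is a valley. The entries to its left form an arbitrary sequence for $\alpha$, and the entries to its right form an arbitrary sequence for $\beta$ avoiding $x_b$. Thus
$$[\rho]=[\rho^\dn]+\sum_{\text{valleys}}[\beta^\dn]\,x_b\,[\alpha].$$
Multiply by $T_{N-1}\cdots T_b$ on the left and by $U_b$ on the right. The assertion follows from \eqref{eq:commute}.

Now suppose that $\rho$ has at least two peaks, and let $a\leq b$ be its last two flags. Use the decomposition \eqref{eq:cut}. By induction, the proposition holds for $\lambda$, $\mu$ and $\sigma$. In particular,
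$$\TT[\mu][\lambda]=[\mu^\dn][\lambda^\dn]\,\TT+[\mu^\dn]\,\Theta(\lambda)+\Theta(\mu)\,[\lambda].$$
Since $[\rho^\dn]+[\sigma^\dn]=[\mu^\dn][\lambda^\dn]$, it remains to prove
\begin{equation}\label{eq:goal}
\Theta(\rho)+\Theta(\sigma)=[\mu^\dn]\,\Theta(\lambda)+\Theta(\mu)\,[\lambda].
\end{equation}
We compare the valleys from left to right.

Let $s$ be a valley to the left of the last peak of $\lambda$. It has the same left part and the same pair of flags in $\lambda$, $\rho$ and $\sigma$. If its right part in $\lambda$ is $\beta$, then its right parts in $\rho$ and $\sigma$ are $\beta\nearrow\mu$ and $\beta\searrow\mu$. Moreover, $[\mu^\dn]$ commutes with $U_j$ for $j<b$. So Lemma \ref{lem:prod} gives
$$\Theta_s(\rho)+\Theta_s(\sigma)=[\mu^\dn]\,\Theta_s(\lambda).$$

Next let $s$ be the last box of $\lambda$. It is a valley of $\lambda$ and of $\rho$, but not of $\sigma$. Let $\lambda'$ be $\lambda$ without this box, and put $\kappa=\lambda'\searrow\mu^\dn$ when $a<b$. If $i\leq a$, then \eqref{eq:commute}, \eqref{eq:X} and Lemma \ref{lem:prod} give
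$$[\mu^\dn]\,X_a\,[\lambda']=[\mu^\dn]\,X_b\,[\lambda']+\sum_{j=a}^{b-1}U_j\big([\lambda'\nearrow\mu^\dn]+[\kappa]\big)V_j.$$
If $a<i$, then $\Theta_s(\lambda)=0$ and $\Theta_s(\rho)=[\kappa]X_b$. Therefore
$$\Delta:=[\mu^\dn]\,\Theta_s(\lambda)-\Theta_s(\rho)=
\begin{cases}
\sum_{j=a}^{b-1}U_j[\kappa]V_j,& i\leq a,\\[1ex]
-[\kappa]X_b,& a<i.
\end{cases}$$
To prove \eqref{eq:goal}, we must show that the boxes of $\mu$ contribute $\Theta(\mu)[\lambda]+\Delta$ to its left-hand side. There are two cases.

\emph{Case 1: the first box of $\mu$ is not its peak.} Let $\mu'$ be $\mu$ without its first box, so that $\kappa=\lambda\nearrow\mu'^{\dn}$ when $a<b$. The first box of $\mu$ is a valley of $\mu$ and of $\sigma$, but not of $\rho$. It contributes $[\mu'^{\dn}]X_b[\lambda]$ to $\Theta(\mu)[\lambda]$. We claim that it contributes $[\mu'^{\dn}]X_b[\lambda]+\Delta$ to $\Theta(\sigma)$. For $i\leq a$, this is the definition. For $a<i$, it holds because
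$$[\lambda\searrow\mu'^{\dn}]=[\mu'^{\dn}][\lambda]-[\kappa]$$
and $[\lambda]$ commutes with $X_b$. The only other possible valley is the last box of $\mu$. If it is a valley, let $\nu$ be $\mu$ without it. Then it contributes
$$X_b[\lambda\nearrow\nu]+X_b[\lambda\searrow\nu]=X_b[\nu][\lambda]$$
to $\Theta(\rho)+\Theta(\sigma)$, which is also its contribution to $\Theta(\mu)[\lambda]$.

\emph{Case 2: the first box of $\mu$ is its peak.} Now only the last box of $\mu$ can be a valley. Let $\nu$ be $\mu$ without this box. The ribbon $\kappa$ is $\sigma$ without its last box, and we take this as its definition when $a=b$. We have
$$\Theta(\mu)[\lambda]=X_b[\nu][\lambda]=X_b[\lambda\nearrow\nu]+X_b[\kappa],$$
where the first term on the right is omitted if $\nu$ is empty. That term is the contribution of the last box to $\Theta(\rho)$. Its contribution to $\Theta(\sigma)$ is $X_a[\kappa]$ if $i\leq a$, and $0$ if $a<i$. All flags of $\kappa$ are at most $a$, so by \eqref{eq:commute} and \eqref{eq:X} this contribution equals $X_b[\kappa]+\Delta$ in both cases. This proves \eqref{eq:goal}.
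\end{proof}

\begin{Eg}
Take the ribbon $i_1\geq i_2<i_3$ with flags $1$ and $3$. On the finite flag variety its class is $\mathfrak{S}_{3142}=x_1^2(x_2+x_3)$. For $i=1$ and $N=3$, Proposition \ref{prop:comm} becomes
$$T_2T_1\,x_1^2(x_2+x_3)=x_3(x_1+x_2)\,T_2T_1\,x_1+x_1x_2\,T_2+T_1\,x_1x_2.$$
\end{Eg}

\section{Positivity}\label{sec:pos}

Write $\gamma\succeq0$ if $\gamma\in H_*(\Fl)$ is a nonnegative integer combination of the classes $C_f$. By \eqref{eq:T}, every $T_j$ preserves this property.

\begin{Th}\label{thm:ribbon}
Let $\rho$ be a flagged ribbon whose flags differ by at most $n$. Then $C_f\,[\rho]\succeq0$ for all $f\in\tilde{S}_n$.
\end{Th}
\begin{proof}
We use induction on the number of boxes, the empty ribbon being trivial. Let $k$ and $N$ be the first and last flags of $\rho$, and let $c$ be the largest integer with $\ZZ_{\leq c}\subset f(\leq k)$. For a fixed number of boxes, we use a second induction on
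$$M(f,\rho)=\max f(\leq N)-c\geq0.$$
If $M(f,\rho)=0$, then $k=N$ and $f(\leq N)=\ZZ_{\leq c}$. The lattice $L_N$ is then constant on the closure of $\mathring{\Sigma}_f$, so $C_f[\rho]=0$.

Suppose that $M(f,\rho)>0$, and define $i$ by $f(i)=\max f(\leq N)$. By periodicity, $N-n<i\leq N$. Put $g=fs_i\cdots s_{N-1}$. Then $C_f=C_g\TT$, and Proposition \ref{prop:comm} gives
\begin{equation}\label{eq:recursion}
C_f\,[\rho]=C_g\,[\rho^\dn]\,\TT+C_g\,\Theta(\rho).
\end{equation}
We have
\begin{align*}
g(\leq j)&=f(\leq j)&&\text{for }N-n\leq j<i,\\
g(\leq j-1)&=f(\leq j)\setminus\{f(i)\}&&\text{for }i\leq j\leq N.
\end{align*}
Since $f(i)>c$, passing from $(f,\rho)$ to $(g,\rho^\dn)$ keeps $c$ and lowers the maximum. Hence $M(g,\rho^\dn)<M(f,\rho)$, and the first term on the right of \eqref{eq:recursion} is $\succeq0$.

In the second term, substitute $X_b=x_N\TT+\sum_{j=b}^{N-1}U_jV_j$, and move $x_N$ past the ribbon class on its left. This writes $\Theta(\rho)$ as a sum of operators of the form $A$ or $x_NA$. Here $A$ is a product of operators $T_j$ and classes of flagged ribbons with fewer boxes, all with flags in $[N-n,N]$. By induction, each $A$ preserves the property $\succeq0$. Finally $g(N)=\max g(\leq N)$, so $C_g\,x_N\succeq0$ by Lemma \ref{lem:chev}. Thus $C_g\,\Theta(\rho)\succeq0$.
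\end{proof}

\begin{Coro}\label{coro:toric}
Let $G=GL_n$ and let $v\in S_n$ be Boolean. Then $c^v_{u,w}\geq0$ for all $u,w\in S_n$. If $v,w\in W^P$, then the coefficient of $[\overline{BvP/P}]$ in $\CSM(\mathring{\Pi}_{u,w})$ is nonnegative.
\end{Coro}
\begin{proof}
Identify $G/B$ with $\{L_\bullet\in\Fl:L_0=E_0\}$, the union of the cells indexed by $S_n$. There $\HH_0(z)=1$. So the restriction of $[\rho]$ to $G/B$ is obtained from the series in Definition \ref{def:ribbon} by setting $x_i=0$ for $i\leq0$.

Let $J$ be the set of indices $j$ such that $s_j$ occurs in $v$. Each of them occurs once. Hence the formula of Billey, Jockusch and Stanley \cite{BJS} reads
$$\mathfrak{S}_v=\sum\prod_{j\in J}x_{i_j},$$
summed over all choices of $1\leq i_j\leq j$ with the following property: whenever $j,j+1\in J$, we have $i_j<i_{j+1}$ if $s_j$ precedes $s_{j+1}$ in $v$, and $i_j\geq i_{j+1}$ otherwise.

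Thus each maximal interval of $J$ is a ribbon. Give a peak $j$ the flag $j$. Then \eqref{eq:adm} holds, and the bounds $i_j\leq j$ at the other boxes follow from those at the peaks. So $\mathfrak{S}_v$ is a product of classes of flagged ribbons with flags in $[1,n-1]$. Theorem \ref{thm:ribbon} and \eqref{eq:operator} now give $c^v_{u,w}\geq0$.

For the last assertion, push \eqref{eq:kumar} forward to $G/P$. The left-hand side becomes $\CSM(\mathring{\Pi}_{u,w})$, while $[\Sigma_v]$ becomes $[\overline{BvP/P}]$ if $v\in W^P$ and zero otherwise.
\end{proof}

\begin{Rmk}
The argument uses that removing a box disconnects a ribbon, so that the terms of $\Theta(\rho)$ are products of smaller classes of the same kind. This fails for shapes containing a $2\times2$ square, and we have no replacement for Proposition \ref{prop:comm} for general Schubert polynomials.
\end{Rmk}

\section{A Pieri rule for affine Schubert cells}\label{sec:pieri}

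We now restore the torus action. For the classes $h_r^{(k)}$, the recursion can be solved explicitly.

For a core $S$, let $d(S)$ be the number of pairs $a<b$ with $a\notin S$ and $b\in S$. Call $S$ \emph{terminal} if $d(S)=0$, that is, if $S=\ZZ_{\leq m}$ for some $m$. From a nonterminal core $S$ with maximum $b$, we allow the following steps:
\begin{itemize}
\item the \emph{drop} $S\to S\setminus\{b\}$, of weight $\dfrac{1}{1-zy_b}$;
\item for each $a<b$ with $a\notin S$, the \emph{jump} $S\to t_{ab}(S)$, of weight $\dfrac{z}{1-zy_b}$.
\end{itemize}
Each step produces a core with smaller $d$. Indeed, a jump replaces $b-jn$ by $a-jn$ for those $j\geq0$ with $a-jn\notin S$, and changes nothing else.

A \emph{run} from $S$ is a sequence of steps from $S$ to a terminal core $S'$. Its weight $\wt(\gamma)$ is the product of the weights of its steps and of the factor $\HH(z)|_{S'}$ from \eqref{eq:Hloc}. Let $|\gamma|$ be the number of jumps, and let $t_\gamma$ be the product of their reflections, with the first jump on the right. The set $\Run(S)$ of runs from $S$ is finite.

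\begin{Th}\label{thm:pieri}
For $f\in\tilde{S}_n$ and $k\in\ZZ$,
$$\HH_k(z)\cap\CSM(\mathring{\Sigma}_f)=\sum_{\gamma\in\Run(f(\leq k))}\wt(\gamma)\,\CSM(\mathring{\Sigma}_{t_\gamma f})\in H_*^T(\Fl)[[z]].$$
Nonequivariantly, the weight of $\gamma$ is $z^{|\gamma|}$.
\end{Th}
\begin{proof}
Put $S=f(\leq k)$ and use induction on $d(S)$. If $S$ is terminal, then $L_k$ is constant on the closure of $\mathring{\Sigma}_f$, and $\HH_k(z)$ acts by the scalar $\HH(z)|_S$.

Otherwise let $b=\max S$. For $j\not\equiv k\pmod n$, replacing $f$ by $fs_j$ does not change $S$. By \eqref{eq:T} and \eqref{eq:TH}, it applies $T_j$ to both sides of the formula. Since $k-n<f^{-1}(b)\leq k$, we may therefore assume that $f(k)=b$. Then \eqref{eq:Hrec} and Lemma \ref{lem:chev} give
$$(1-zy_b)\,C_f\,\HH_k(z)=C_f\,\HH_{k-1}(z)+z\sum_{a<b,\ a\notin S}C_{t_{ab}f}\,\HH_k(z).$$
We have $f(\leq k-1)=S\setminus\{b\}$. By induction, the first term on the right accounts for the runs that start with the drop, and the other terms account for the runs that start with a jump.
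\end{proof}

\section{Symmetric functions}\label{sec:sym}

The class $\HH_0(z)$ is pulled back from a class $\HH(z)$ on $\Gr$. For a core $S$, define the symmetric function
$$\cc_S=\int_{\Gr}\HH(z_1)\HH(z_2)\cdots\cap\CSM(\mathring{\Omega}_S),$$
using nonequivariant classes. Pairing with $\prod_j\HH(z_j)$ identifies the homology of each component of $\Gr$ with $\ZZ[h_1,\ldots,h_{n-1}]$, and takes Schubert classes to $(n-1)$-Schur functions \cite{Lam08}. So $\cc_S$ determines $\CSM(\mathring{\Omega}_S)$, and its part of top degree is an $(n-1)$-Schur function. The automorphism $e_a\mapsto e_{a+1}$ shows that $\cc_{S+1}=\cc_S$. As in the introduction, we write
$$h(x)=\sum_{r\geq0}h_r(z_1,z_2,\ldots)\,x^r=\prod_j\frac1{1-z_jx}.$$

\subsection{Tableau formula}
A \emph{tableau} of shape $S$ is a sequence of runs $\gamma_1,\gamma_2,\ldots$, all but finitely many without jumps, such that
$$\gamma_j\in\Run(S_{j-1}),\qquad S_0=S,\qquad S_j=t_{\gamma_j}(S_{j-1}).$$

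\begin{Coro}\label{coro:tableau}
We have $\cc_S=\sum z_1^{|\gamma_1|}z_2^{|\gamma_2|}\cdots$, summed over all tableaux of shape $S$.
\end{Coro}
\begin{proof}
Choose $f$ with $f(\leq0)=S$, and apply Theorem \ref{thm:pieri} repeatedly with $k=0$. Then use that $\int C_g=\chi(\mathring{\Sigma}_g)=1$ for all $g$.
\end{proof}

\subsection{Product formula}
After a shift, we may write $S=\ZZ_{\leq0}\cup\{b_1<\cdots<b_m\}$ with $b_1>0$. Put $b_j=j$ for $j\leq0$. For $i\leq m$, define $j(i)<i$ by $b_{j(i)}=b_i-n$. The function $j(i)$ is strictly increasing.

\begin{Th}\label{thm:closed}
With the convention that $x_l=0$ for $l\leq0$, the function $\cc_S$ is the coefficient of $(x_1\cdots x_m)^{n-1}$ in the power series
$$\prod_{i=1}^m\Bigg(\frac{(1+x_i)^n\,h(x_i)}{1+x_i-x_{j(i)}}\prod_{j(i)<l<i}\frac{x_i-x_l}{1+x_i-x_l}\Bigg).$$
\end{Th}
\begin{proof}
Let $Z$ be the variety of chains of lattices $L_0\subset L_1\subset\cdots\subset L_m$ such that
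$$\dim L_i/L_{i-1}=1,\qquad\varpi L_i\subset L_{j(i)},$$
where $L_l=E_l$ for $l\leq0$. Since $j(i-1)<j(i)$, we have $L_{i-1}\subset\varpi^{-1}L_{j(i)-1}$. Thus $Z$ is a tower of projective bundles of lines $\mathbb{P}(\mathcal{E}_i)$, where $\mathcal{E}_i=\varpi^{-1}L_{j(i)}/L_{i-1}$. The condition $\varpi L_i\subset L_{j(i)-1}$ defines a bundle of hyperplanes in $\mathbb{P}(\mathcal{E}_i)$. Let $D_i$ be its preimage in $Z$. Then $D=\bigcup_iD_i$ has simple normal crossings, and $[D_i]=x_i-x_{j(i)}$, where $x_i=-c_1(L_i/L_{i-1})$.

On $Z$ we have $L_i\subset E_{b_i}$ for all $i$. If $L_{j(i)}\not\subset E_{b_{j(i)}-1}$, then $L_{j(i)}\cap E_{b_{j(i)}-1}=L_{j(i)-1}$, and in that case the point lies in $D_i$ exactly when $L_i\subset E_{b_i-1}$. By induction on $i$, the complement $Z\setminus D$ is therefore the locus where $L_i\not\subset E_{b_i-1}$ for all $i$. Hence $L_\bullet\mapsto L_m$ is a bijection from $Z\setminus D$ to $\mathring{\Omega}_S$, with inverse given by $L_i=L\cap E_{b_i}$. By \eqref{eq:log},
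$$\cc_S=\int_Z c(TZ)\prod_{i=1}^m\frac{h(x_i)}{1+x_i-x_{j(i)}}.$$

For any family of lattices $L$, we have $c(\varpi^{-1}L/L)=1$, because $\varpi^{-1}L/E_{a+n}\cong L/E_a$ for $a\ll0$. So
$$c(\mathcal{E}_i)^{-1}=\prod_{j(i)<l<i}(1-x_l),\qquad\operatorname{rank}\mathcal{E}_i=n-(i-1-j(i)).$$
It follows that the relative tangent bundle of $\mathbb{P}(\mathcal{E}_i)$ has total Chern class
$$(1+x_i)^n\prod_{j(i)<l<i}(1+x_i-x_l)^{-1}.$$
It also follows that the pushforward of a series $\varphi(x_i)$ along $\mathbb{P}(\mathcal{E}_i)$ is the coefficient of $x_i^{n-1}$ in $\varphi(x_i)\prod_{j(i)<l<i}(x_i-x_l)$. Integrating down the tower gives the formula.
\end{proof}

\begin{Rmk}
Theorem \ref{thm:closed} is modeled on the formula of Aluffi and Mihalcea \cite{AM09} for Schubert cells in Grassmannians. It is a Chern class analogue of the Catalan function formula of Blasiak, Morse, Pun and Summers \cite{BMPS} for $k$-Schur functions at $t=1$.
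\end{Rmk}

\subsection{Duality with pipe dreams}
For a proper subset $A\subsetneq\ZZ/n$, let $f_A\in\tilde{S}_n$ fix the integers with residue in $A$, and send every other integer to the next integer with residue outside $A$. Put
$$\RR(x)=\frac{1}{\prod_{a=1}^n(1+x-y_a)}\sum_{A\subsetneq\ZZ/n}\ \prod_{a\in A}(x-y_a)\cdot f_A$$
in the group algebra of $\tilde{S}_n$, where the scalars are central. Let $\tilde{F}_f(x_1,\ldots,x_m;y)$ be the coefficient of $f$ in $\RR(x_1)\cdots\RR(x_m)$. The permutation $f_A$ is realized by one periodic row of tiles with crosses in the columns $A$. So $\tilde{F}_f$ is the pipe dream function of \cite[Section 7.3]{FGSX}, with $f$ no longer required to be bounded.

\begin{Th}\label{thm:cauchy}
For every core $S$ and $0\leq r<n$,
\begin{equation}\label{eq:weak}
\Bigg(\sum_{j=0}^r\binom{n}{j}h_{r-j}\Bigg)\,\cc_S=\sum_{A\subset\ZZ/n,\ |A|=r}\cc_{f_A(S)}.
\end{equation}
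Consequently,
$$h(x_1)\cdots h(x_m)\,\cc_S\equiv\sum_f\tilde{F}_f(x_1,\ldots,x_m;0)\,\cc_{f(S)}\pmod{x_1^n,\ldots,x_m^n}.$$
\end{Th}
\begin{proof}
Identify $H_*^T(\Fl)\otimes\mathbb{Q}(y)$ with the group algebra $\mathbb{Q}(y)[\tilde{S}_n]$ by $C_f\mapsto f$. Let $Y(g)$ be the image of $\langle g\rangle$. By \eqref{eq:T}, and by the automorphism of $\Fl$ that shifts the indices of a chain,
\begin{equation}\label{eq:Y}
Y(gs_i)=Y(g)\,\frac{1+\beta s_i}{1+\beta},\qquad Y(g\pi)=Y(g)\,\pi,
\end{equation}
where $\beta=y_{g(i+1)}-y_{g(i)}$.

Let $\tau_a=\pi s_{a+n-2}\cdots s_{a+1}s_a$. This permutation adds $n$ to the integers congruent to $a$ and fixes all others. By \eqref{eq:Y},
$$Y(\tau_a)=\pi\prod_{j=a+n-1}^{a+1}\frac{1+(y_a-y_j)s_{j-1}}{1+y_a-y_j}=\RR(y_a),$$
where the factors are ordered by decreasing $j$. Indeed, choosing $s_{j-1}$ exactly for $j\in A$ produces $f_A$, and the terms of $\RR(y_a)$ with $a\in A$ vanish. Since $\beta$ depends only on the values of $g$ modulo $n$, \eqref{eq:Y} also gives
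$$Y(\tau_ag)=\RR(y_a)\,Y(g)\qquad\text{for all }g.$$

Let $\Phi$ be the linear functional on the group algebra given by equivariant integration against $\prod_j\HH_0(z_j)$. By \eqref{eq:Hloc}, we have $\Phi(Y(\tau_ag))=h(y_a)\,\Phi(Y(g))$. The elements $Y(g)$ form a basis, so $\Phi(\RR(y_a)f)=h(y_a)\,\Phi(f)$ for all $f$. In other words,
$$h(x)\,\Phi(f)\prod_{a=1}^n(1+x-y_a)-\sum_A\Phi(f_Af)\prod_{a\in A}(x-y_a)$$
vanishes at $x=y_1,\ldots,y_n$. The coefficient of each monomial in $z$ is a polynomial in $x$ and $y$, and is therefore divisible by $\prod_a(x-y_a)$. Choosing $f$ with $f(\leq0)=S$ and setting $y=0$, we obtain
$$(1+x)^n\,h(x)\,\cc_S\equiv\sum_Ax^{|A|}\,\cc_{f_A(S)}\pmod{x^n}.$$
The coefficient of $x^r$ is \eqref{eq:weak}. Dividing by $(1+x)^n$ and iterating gives the second formula.
\end{proof}

\begin{Eg}
Let $n=2$ and $S_m=\ZZ_{\leq0}\cup\{2,4,\ldots,2m\}$. Then $\cc_{S_0}=1$ and $\cc_{S_1}=h_1+1$. By Theorem \ref{thm:closed}, $\cc_{S_2}$ is the coefficient of $x_1x_2$ in
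$$\frac{(1+x_1)(1+x_2)^2\,h(x_1)h(x_2)}{1+x_2-x_1},$$
which is $h_1^2+3h_1+1$. In agreement with Corollary \ref{coro:tableau}, the core $S_2$ has one run with no jumps, three runs with one jump, and one run with two jumps. Formula \eqref{eq:weak} reads $(h_1+2)\,\cc_{S_1}=\cc_{S_2}+\cc_{S_0}$.
\end{Eg}

\end{document}
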